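\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Hup}{\mathbb H}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\SQS}{\mathrm{SQS}}
\newcommand{\HQS}{\mathrm{HQS}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
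\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Harmonic Quasiconformal Weldings]
{Harmonic Quasiconformal Weldings and Bishop--Jones Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{30C62, 30C85, 30F60, 30H35}
\keywords{Harmonic quasiconformal mapping, conformal welding, Bishop--Jones curve, harmonic measure, bi-Lipschitz equivalence, BMO-Teichm\"uller space}

\begin{document}

\begin{abstract}
Let $\HQS(\R)$ be the set of boundary maps of harmonic quasiconformal self-maps of the upper half-plane fixing $\infty$. Liu and Shen asked for a geometric description of the quasicircles whose conformal welding lies in $\HQS(\R)$, and whether all of them are chord-arc. We prove that, up to bi-Lipschitz homeomorphisms of the plane, these quasicircles are exactly the Bishop--Jones curves, that is, all the curves of the BMO-Teichm\"uller space. In particular, the second question has a negative answer. Further, the dilatation of the harmonic extension can be bounded in terms of the Assouad dimension of the curve alone. As a consequence, whenever the two harmonic measures of a quasicircle are $A_\infty$-equivalent, a bi-Lipschitz deformation of the plane makes them comparable.
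\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Conformal welding encodes a Jordan curve by a homeomorphism of the line, and a basic problem is to decide what the regularity of the homeomorphism says about the geometry of the curve. Let $\Gamma$ be an oriented Jordan curve through $\infty$, with complementary domains $\Omega^+$ on its left and $\Omega^-$ on its right. Let $f_+$ and $f_-$ be conformal maps of the upper half-plane $\Hup$ and of the lower half-plane onto $\Omega^+$ and $\Omega^-$, fixing $\infty$. The \emph{welding} of $\Gamma$ is
\[
 h=f_+^{-1}\circ f_-:\R\to\R .
\]
It is quasisymmetric precisely when $\Gamma$ is a quasicircle, and every quasisymmetric map is a welding (see \cite{AIM,BA}). All quasicircles below pass through $\infty$.

The BMO-Teichm\"uller space $T_b(\R)$ is modelled on the group $\SQS(\R)$ of locally absolutely continuous increasing homeomorphisms whose derivative is an $A_\infty$-weight. By the work of Astala--Zinsmeister~\cite{AZ} and Bishop--Jones~\cite{BJ}, the following properties of a quasicircle are equivalent:
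\begin{enumerate}[label=\textup{(B\arabic*)}]
\item $h\in\SQS(\R)$;
\item $\log f_-'$ belongs to $\mathrm{BMOA}$;
\item there is $C$ such that every $z\in\Omega^-$ lies in a $C$-chord-arc domain $\Omega_z\subset\Omega^-$ for which $\diam\Omega_z$, $\dist(z,\partial\Omega_z)$ and the length of $\Gamma\cap\partial\Omega_z$ are all within a factor $C$ of $\dist(z,\Gamma)$.
\end{enumerate}
Such a quasicircle is called a \emph{Bishop--Jones curve}. The weldings of chord-arc curves form a subset $T_C(\R)\subset T_b(\R)$. David~\cite{David} proved that it contains a neighborhood of the identity, and Liu~\cite{Liu} recently characterized it by the invertibility of an operator on $\mathrm{BMOA}$. On the other hand, Semmes~\cite{Semmes} found a bi-Lipschitz welding whose curve is not locally rectifiable, and Bishop~\cite{Bishop} found one whose curve has Hausdorff dimension greater than one.

A much smaller class is $\HQS(\R)$, the set of boundary values of harmonic quasiconformal homeomorphisms of $\Hup$ fixing $\infty$. By a theorem of Kalaj and Pavlovi\'c~\cite{KP}, it consists of the increasing bi-Lipschitz maps $h$ for which $h'$ has a bounded Hilbert transform. Liu and Shen~\cite{LS} showed that $\HQS(\R)$ is not a group, and that it is contractible and has empty interior in $T_b(\R)$. They asked whether $\HQS(\R)\subset T_C(\R)$, and how the quasicircles welded by $\HQS(\R)$ can be characterized geometrically.

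We prove that, modulo bi-Lipschitz homeomorphisms of the plane, the characterization is (B3): \emph{every Bishop--Jones curve is a bi-Lipschitz image of a curve whose welding belongs to $\HQS(\R)$}. Thus the phenomenon found by Semmes and Bishop is universal, since every bi-Lipschitz type that occurs in $T_b(\R)$ already occurs in $\HQS(\R)$. To our knowledge this is new even with $\HQS(\R)$ replaced by the class of all bi-Lipschitz maps. In that form it is a statement about the two harmonic measures of $\Gamma$ with pole at $\infty$, which are the images of Lebesgue measure under $f_\pm$: they can be made comparable by a bi-Lipschitz deformation of $\Gamma$ if and only if they are $A_\infty$-equivalent.

In Section~\ref{sec:main} we state the theorem and parametrize the curves welded by $\HQS(\R)$. Section~\ref{sec:local} contains a local chord-arc estimate. In Section~\ref{sec:model} we construct model weldings whose curves have very long inscribed polygons, and in Section~\ref{sec:super} we superpose rescaled copies of a model. The copies are positioned by a fixed point argument in Section~\ref{sec:proof}, which completes the proof. Some questions are collected in Section~\ref{sec:questions}.

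\section{Welding curves of the class \texorpdfstring{$\HQS(\R)$}{HQS(R)}}\label{sec:main}

Recall that the \emph{Assouad dimension} of $\Gamma$ is the infimum of the exponents $D$ for which every $r$-separated subset of $\Gamma$ in a disk of radius $R\ge r$ has at most $C_D(R/r)^D$ points. A quasicircle is porous, so its Assouad dimension is less than $2$.

\begin{theorem}\label{thm:main}
For a quasicircle $\Gamma$ the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a bi-Lipschitz homeomorphism $\Phi$ of $\C$ such that the welding of $\Phi(\Gamma)$ belongs to $\HQS(\R)$.
\item There is a bi-Lipschitz homeomorphism $\Phi$ of $\C$ such that the welding of $\Phi(\Gamma)$ is bi-Lipschitz.
\item $\Gamma$ is a Bishop--Jones curve.
\end{enumerate}
Moreover, for each $\alpha\in[1,2)$ there is $k(\alpha)<1$ with the following property. If $\Gamma$ is a Bishop--Jones curve of Assouad dimension at most $\alpha$, then $\Phi$ in \textup{(i)} can be chosen so that the welding has a harmonic quasiconformal extension $F$ with $\|F_{\bar z}/F_z\|_\infty\le k(\alpha)$.
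\end{theorem}

The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are immediate, because bi-Lipschitz maps of $\R$ belong to $\SQS(\R)$ and (B3) is bi-Lipschitz invariant. The rest of the theorem is proved in Section~\ref{sec:proof}. Note that $k(\alpha)$ does not depend on the constant in (B3). The map $\Phi$ cannot be omitted: the boundary of a sector of angle different from $\pi$ is bi-Lipschitz equivalent to $\R$, but its welding is not bi-Lipschitz.

\begin{corollary}\label{cor:TC}
Some $h\in\HQS(\R)$ is the welding of a curve of Hausdorff dimension greater than one. In particular, $\HQS(\R)\not\subset T_C(\R)$.
\end{corollary}
\begin{proof}
Send a point of Bishop's curve~\cite{Bishop} to $\infty$ by a M\"obius map. The welding remains bi-Lipschitz, so Theorem~\ref{thm:main} applies, and $\Phi$ preserves Hausdorff dimension.
\end{proof}

We write $z=x+iy$, and $x_I$ for the center of an interval $I$. The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to constant factors. Standard facts on quasiconformal maps and harmonic measure are used as in \cite{AIM,GM}.

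For $0<k<1$ let
\[
 \cB_k=\{\omega\in H^\infty(\Hup):\|\omega\|_\infty\le k\},
\]
which is compact under locally uniform convergence. Given $\omega\in\cB_k$, put $q=(1+\omega)/(1-\omega)$ and let $P$ be a primitive of $q$. By \cite{KP} and \cite[Theorem~2.1]{LS}, $F=\Re P+iy$ is a harmonic quasiconformal homeomorphism of $\Hup$ with $|F_{\bar z}/F_z|=|\omega|$. Its boundary map $h_\omega\in\HQS(\R)$ satisfies $h_\omega'=\Re q$. To study the welded curve we use a different extension, which is nearly conformal wherever $\omega$ is nearly constant.

\begin{lemma}\label{lem:extension}
The map $E=\Re P+iy\bar q$ is a quasiconformal homeomorphism of $\Hup$ with boundary values $h_\omega$. Its Beltrami coefficient is $\mu_\omega=iy\overline{q'}/\Re q$, and
\begin{equation}\label{eq:mu}
 |\mu_\omega|=\frac{2y|\omega'|}{1-|\omega|^2}\le k .
\end{equation}
\end{lemma}
\begin{proof}
Differentiation gives $E_z=\Re q$ and $E_{\bar z}=iy\overline{q'}$. The inequality in \eqref{eq:mu} follows from the Schwarz--Pick lemma for $\omega/k$. Since $\Im E=y\Re q\asymp y$ and $|E-F|\lesssim y$, the local diffeomorphism $E:\Hup\to\Hup$ is proper and has the boundary values of $F$. Hence it is a homeomorphism.
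\end{proof}

Let $G_\omega$ be the quasiconformal map of $\C$ fixing $0$ and $1$ whose Beltrami coefficient is $\mu_\omega$ in $\Hup$ and zero elsewhere. Then $\Gamma_\omega=G_\omega(\R)$ has welding $h_\omega$, with $f_-=G_\omega$ and $f_+=G_\omega\circ E^{-1}$. Set
\[
 d_\omega([a,b])=|G_\omega(b)-G_\omega(a)|,\qquad
 \cN_\omega=G_\omega''/G_\omega'\quad\text{in the lower half-plane}.
\]
The maps $G_\omega$, $\omega\in\cB_k$, are uniformly quasisymmetric and depend continuously on $\omega$. If $A$ is an increasing real affine map, then $G_{\omega\circ A}$ and $G_\omega\circ A$ differ by a similarity. By Koebe's theorem and quasisymmetry,
\begin{equation}\label{eq:koebe}
 d_\omega(I)\asymp|I|\,\bigl|G_\omega'(x-i|I|)\bigr|\qquad(x\in I),
\end{equation}
with constants depending only on $k$.

\begin{lemma}\label{lem:compact}
Given $k<1$ and $\eta>0$, there is $\delta>0$ such that the following holds for all $\omega,\widetilde\omega\in\cB_k$ and $z\in\Hup$.
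\begin{enumerate}[label=\textup{(\alph*)}]
\item If $|\omega-\widetilde\omega|\le\delta$ on $B(z,y/2)$, then $y|\cN_\omega(\bar z)-\cN_{\widetilde\omega}(\bar z)|\le\eta$.
\item If $|\Im(\zeta\omega)|\le\delta$ on $B(z,y/2)$ for some constant $\zeta$ with $|\zeta|=1$, then $y|\cN_\omega(\bar z)|\le\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may take $z=i$. Suppose there are counterexamples with $\delta\to0$, and pass to a limit. In (a) the two limit functions coincide by the identity theorem. In (b) the limit $\omega$ is constant, so $\mu_\omega=0$ and $\cN_\omega=0$. Both conclusions contradict the continuity of $\omega\mapsto\cN_\omega(-i)$.
\end{proof}

\section{The local chord-arc estimate}\label{sec:local}

The next result is a version of David's theorem for inscribed polygons. No smallness is assumed in a thin region along each side of the polygon.

\begin{proposition}\label{prop:local}
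For each $k<1$ there is $\delta_0\in(0,1)$ with the following property. Let $\omega\in\cB_k$, let $V\subset\R$ be finite, put $\rho=\dist(\cdot,V)$, and let $I$ be an interval with endpoints in $V$. Suppose that, for some constant $\zeta$ with $|\zeta|=1$,
\begin{equation}\label{eq:hyp}
 |\Im(\zeta\omega(z))|\le\delta_0\quad\text{whenever}\quad
 |z-x_I|<|I|/\delta_0,\quad y>\delta_0\rho(x).
\end{equation}
Let $\mathcal L$ be the set of intervals into which $V$ divides $I$. Then
\begin{equation}\label{eq:chordarc}
 \sum_{L\in\mathcal L,\ L\subset J}d_\omega(L)\le4\,d_\omega(J)
\end{equation}
for every interval $J\subset I$ with endpoints in $V$, and for every $\mathcal A\subset\mathcal L$,
\begin{equation}\label{eq:Ainfty}
 \frac1{|I|}\sum_{L\in\mathcal A}|L|\le
 3\left(\frac{\sum_{L\in\mathcal A}d_\omega(L)}{\sum_{L\in\mathcal L}d_\omega(L)}\right)^{1/2}.
\end{equation}
\end{proposition}

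We use two known estimates. The first is Dahlberg's theorem~\cite{Dahlberg}: if $U$ is harmonic in a bounded Lipschitz domain $D$, and either $U$ is bounded or the right side below is finite, then
\begin{equation}\label{eq:dahlberg}
 \inf_c\int_{\partial D}|U-c|^2\,ds\asymp\iint_D|\nabla U|^2\dist(\cdot,\partial D)\,dA,
\end{equation}
with constants depending on the Lipschitz character of $D$. The second concerns the Schwarzian derivative $\cS=\cN_\omega'-\cN_\omega^2/2$ (see \cite{AZ}):
\begin{equation}\label{eq:schwarzian}
 y^2|\cS(\bar z)|^2\le C(k)\iint_\Hup\frac{|\mu_\omega(w)|^2}{|w-\bar z|^4}\,dA(w)\qquad(z\in\Hup).
\end{equation}
After M\"obius transformations sending $\Hup$ to the unit disk and $\bar z$ to $\infty$, this is the bound $|b_1|\lesssim\|\bar\partial f\|_2\le\|\mu\|_2/(1-k)$ for the principal solution $f(w)=w+b_1/w+\cdots$ of the Beltrami equation.

\begin{proof}[Proof of Proposition~\ref{prop:local}]
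We drop the subscript $\omega$, write $\delta=\delta_0\le1/40$, and let constants depend only on $k$. By Lemma~\ref{lem:compact}(b),
\begin{equation}\label{eq:Nsmall}
 y|\cN(\bar z)|\le\eta\qquad(x\in I,\ y>0,\ \rho(x)\le y\le3|I|),
\end{equation}
where $\eta\to0$ as $\delta\to0$. We claim that
\[
 \phi(x)=\log G'(x-i\rho(x))
\]
has small $\BMO$ norm on $I$. Fix an interval $J\subset I$ with center $a$ and length $t$. If $\max_J\rho>2t$, then $\rho>t$ on $J$, and \eqref{eq:Nsmall} shows that $\phi$ oscillates by at most $2\eta$ on $J$. Assume therefore that $\rho\le2t$ on $J$, and put
\[
 T=\{x+iy:x\in J,\ \rho(x)<y<3t\}.
\]

For $w=u+iv\in\Hup$ let $d\nu=|\mu(w)|^2(v+\rho(u))^{-1}dA(w)$. Then
\begin{equation}\label{eq:nu}
 \nu(B(a,s))\lesssim\delta s\qquad\bigl(t\le s\le s_0:=|I|/(4\delta)\bigr).
\end{equation}
Indeed, the set where $v\le2\delta\rho(u)$ contributes at most $4\delta s$. On the rest of $B(a,s)\cap\Hup$ we have $v\lesssim\dist(w,\partial D)$, where
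\[
 D=\{u+iv:|u-a|<2s,\ \delta\rho(u)<v<2s\},
\]
and $|\mu|^2/v\lesssim v|\omega'|^2$ by \eqref{eq:mu}. Since $|\Im(\zeta\omega)|\le\delta$ in $D$, this part contributes $O(\delta^2s)$ by \eqref{eq:dahlberg}.

Let $K(w)=\iint_Ty|w-\bar z|^{-4}dA(z)$. For $z\in T$ we have $|w-\bar z|\ge(v+\rho(u))/2$, so $K(w)\lesssim(v+\rho(u))^{-1}$. If $|w-a|\ge10t$, then $K(w)\lesssim t^3|w-a|^{-4}$ and $v+\rho(u)\lesssim|w-a|$. Integrate \eqref{eq:schwarzian}, using \eqref{eq:nu} on dyadic annuli in $B(a,s_0)$ and $|\mu|\le1$ outside. This gives
\[
 \iint_T|\cS(\bar z)|^2y^3\,dA\lesssim\iint_\Hup|\mu|^2K\,dA
 \lesssim\delta t\sum_{j\ge0}2^{-2j}+\frac{t^3}{s_0^2}\lesssim\delta t .
\]
For $x\in J\setminus V$, integration by parts gives
\[
 \int_{\rho(x)}^{3t}|\cN(\bar z)|^2y\,dy\le9t^2|\cN(x-3it)|^2+\int_{\rho(x)}^{3t}|\cN'(\bar z)|^2y^3\,dy .
\]
By \eqref{eq:Nsmall}, $|\cN'|^2y^3\le2|\cS|^2y^3+\frac12\eta^2|\cN|^2y$, and the last term can be absorbed on the left. Hence $\iint_T|\cN(\bar z)|^2y\,dA\lesssim(\delta+\eta^2)t$. Now \eqref{eq:dahlberg}, applied to $\log G'(\bar z)$ in $T$, yields
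\[
 \inf_c\int_J|\phi-c|^2\,dx\lesssim(\delta+\eta^2)|J|,
\]
which proves the claim.

Let $\phi_J$ be the mean of $\phi$ on $J$. By the John--Nirenberg inequality we can fix $\delta$ so that
\begin{equation}\label{eq:JN}
 \frac1{|J|}\int_Je^{|\phi-\phi_J|}\,dx\le\frac54\qquad(J\subset I).
\end{equation}
Put $W(U)=\int_U|e^\phi|\,dx$. If $J$ has endpoints in $V$, then
\[
 d(J)=\Bigl|\int_Je^\phi(1-i\rho')\,dx\Bigr|,\qquad\int_J(1-i\rho')\,dx=|J| .
\]
By \eqref{eq:JN}, the ratios of $d(J)$ and $W(J)$ to $|e^{\phi_J}||J|$ differ from $1$ by at most $\sqrt2/4$ and $1/4$, respectively. Thus $W(J)/2\le d(J)\le2W(J)$, and \eqref{eq:chordarc} follows. Finally, if $U$ is the union of the intervals in $\mathcal A$, then
\[
 |U|^2\le W(U)\int_I|e^{-\phi}|\,dx\le\frac{25}{16}\,\frac{W(U)}{W(I)}\,|I|^2,
\]
which gives \eqref{eq:Ainfty}.
\end{proof}

\section{The model welding}\label{sec:model}

We need curves $\Gamma_g$ that contain $N$ disjoint arcs of relative diameter almost $N^{-1/2}$, with $\|g\|_\infty$ bounded away from $1$ independently of $N$.

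\begin{proposition}\label{prop:model}
For every $\theta\in(0,1)$ there are $k_0<1$ and $C_0\ge1$ such that, for arbitrarily large integers $N$, there exist $g\in\cB_{k_0}$, a number $\sigma\in[N^{-C_0},1]$, and a $\sigma$-separated set $X\subset[-1,1]$ of $N$ points with
\begin{gather}
 |g(z)|\le\frac{C_0}{(1+|z|)^2},\qquad
 |g'(z)|\le\frac{C_0}{\sigma+\dist(z,X)}\qquad(z\in\Hup),\label{eq:model1}\\
 d_g([x,x+\sigma])\ge N^{-1/2-\theta}\,d_g([-1,1])\qquad(x\in X).\label{eq:model2}
\end{gather}
\end{proposition}

The model is assembled from smooth pieces. A \emph{block} consists of a real function $b\in C_c^\infty((-1,1))$ with $b>-1$ and $\int b=0$, together with finitely many disjoint intervals $[x-\tau,x+\tau]\subset(-1,1)$ on which $b=0$. We call the centers $x$ the \emph{sites} and $\tau$ the \emph{radius} of the block. Let $h(t)=t+\int_{-\infty}^tb$, and let $f_\pm$ be conformal maps with $f_-=f_+\circ h$ on $\R$. They combine to a conformal map of $\C\setminus[-1,1]$, which we normalize to be $z+O(1/z)$ at infinity. Then $f_-([-1,1])$ has diameter comparable to $1$ and lies in a fixed disk. Since $h$ is a translation near a site $x$, the map $f_-$ continues univalently to $B(x,\tau)$. The \emph{size} of the block is
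\[
 r=\tau\min\{|f_-'(x)|:x\text{ is a site}\}.
\]

Every block satisfies
\begin{equation}\label{eq:acf}
 r\ge\tau .
\end{equation}
To see this, let $u_\pm=\pm\Im f_\pm^{-1}$ in $\Omega^\pm$ and $u_\pm=0$ elsewhere, and let $a=f_-(x)$ for a site $x$. The monotonicity formula of Alt, Caffarelli and Friedman~\cite{ACF} states that
\[
 R^{-4}\iint_{B(a,R)}|\nabla u_+|^2\,dA\iint_{B(a,R)}|\nabla u_-|^2\,dA
\]
is nondecreasing in $R$. Its limits at $0$ and $\infty$ are $(\pi/2)^2|f_-'(x)|^{-4}$ and $(\pi/2)^2$, so $|f_-'(x)|\ge1$.

\begin{lemma}\label{lem:base}
For every $\theta>0$ and every sufficiently large $n$, there is a block with $n$ sites and size at least $n^{-1/2-\theta}$.
\end{lemma}
\begin{proof}
Take a serpentine polygonal Jordan curve that agrees with $\R$ outside the unit disk and meets each of $n$ disjoint disks $B(a_j,5\varrho)\subset B(0,1)$ in a diameter, where $\varrho\asymp n^{-1/2}$. In the $j$th disk use a similarity coordinate $\zeta$ in which the disk is $|\zeta|<5$ and $\Omega^+$ is its upper half. For $s=(s_j^\pm)\in[0,1)^{2n}$, transfer the sectors
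\[
 \{1<|\zeta|<2,\ 0<\arg\zeta<\pi s_j^+\},\qquad
 \{3<|\zeta|<4,\ -\pi s_j^-<\arg\zeta<0\}
\]
to $\Omega^-$ and to $\Omega^+$, respectively. The new boundary is a quasicircle. Its maps $f_\pm^{-1}$ extend by reflection to $|z|>1$, and we normalize them to be $z+O(1/z)$. Put $\ell_j^\pm(s)=|(f_\pm^{-1})'(a_j)|$.

Define $u_\pm$ as above. These functions are locally bounded uniformly in $s$, and they are equicontinuous by Beurling's estimate. As $s$ tends to a point of the closed cube, any limit of $u_\pm$ vanishes on the limiting curve, is harmonic off it, and equals $\max(\pm y,0)+O(1/|z|)$ at infinity. The maximum principle determines it uniquely. Hence $\ell_j^\pm$, which is a one-sided normal derivative of $u_\pm$ on a fixed segment, extends continuously to $[0,1]^{2n}$. It vanishes on the face $s_j^\pm=1$, where the corresponding half of $\{|\zeta|<1\}$ is cut off from infinity, and it is positive on the face $s_j^\pm=0$. By the Poincar\'e--Miranda theorem, for small $\tau_0>0$ there is $s$ with $\ell_j^\pm(s)=\tau_0$ for all $j$ and both signs. Necessarily $s\in[0,1)^{2n}$.

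Let $h$ be the welding for this $s$, and put $x_j=f_-^{-1}(a_j)\in[-2,2]$. By reflection and Koebe's theorem, for small $\kappa>0$ we have $h'=1+O(\kappa)$ and $|f_-'|\asymp1/\tau_0$ on the disjoint intervals $|t-x_j|\le\kappa\tau_0\varrho$. Also $h(t)=t+O(1/t)$ and $h'(t)=1+O(1/t^2)$ at infinity. All these constants are absolute. Using cutoff functions, we find a $(1+O(\kappa))$-bi-Lipschitz map $\beta$ of $\R$ such that $\beta\circ h$ is a translation on each interval $|t-x_j|\le\kappa\tau_0\varrho/2$ and is the identity for $|t|\ge2/\kappa$.

Replacing $h$ by $\beta\circ h$ composes $f_-$ with a $(1+O(\kappa))$-quasiconformal map of $\C$. By the H\"older distortion estimate, the new image of each interval $|t-x_j|\le\kappa\tau_0\varrho/8$ has diameter at least $c(\kappa)\varrho^{1+O(\kappa)}$ times that of the image of $[-3/\kappa,3/\kappa]$. Next convolve $\beta\circ h$ with a narrow even mollifier. The convolutions are uniformly quasisymmetric and tend to $\beta\circ h$, so their normalized conformal maps converge, and the estimate persists. Rescaling $[-3/\kappa,3/\kappa]$ to $[-1,1]$ gives a block, with the intervals $|t-x_j|\le\kappa\tau_0\varrho/4$ corresponding to its sites. By Koebe's theorem its size is at least $c'(\kappa)\varrho^{1+O(\kappa)}$. Choose first $\kappa$ small and then $n$ large.
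\end{proof}

\begin{lemma}\label{lem:insert}
For every $\theta>0$ there are $\kappa\in(0,1/2)$ and $c>0$ with the following property. Let $b$ be a block of radius $\tau$ and size $r$. For each of its sites $x$, let $b_x$ be a block of radius $\tau'$ and size at least $r'$. Then
\[
 \widetilde b(t)=b(t)+\sum_xb_x\Bigl(\frac{t-x}{\kappa\tau}\Bigr),
\]
with the sites $x+\kappa\tau x'$, where $x'$ runs over the sites of $b_x$, is a block of radius $\kappa\tau\tau'$ and size at least $c\,r^{1+\theta}r'$.
\end{lemma}
\begin{proof}
Only the size has to be estimated. Let $f_\pm$, $f_\pm^x$ and $\widetilde f_\pm$ belong to $b$, $b_x$ and $\widetilde b$, and put $a_x=f_-(x)$ and $r_x=\tau|f_-'(x)|\lesssim1$. The weldings of $b$ and $\widetilde b$ agree off the intervals $[x-\kappa\tau,x+\kappa\tau]$. Hence the maps $\widetilde f_\pm\circ f_\pm^{-1}$ combine to a conformal map $\Theta(z)=z+O(1/z)$ off the images of these intervals. By Koebe's theorem, for small $\kappa$ these images lie in the disks $B(a_x,2\kappa r_x)$, and the disks $B(a_x,r_x/4)$ are disjoint.

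Let $C_x$ be the circle $|z-a_x|=\sqrt\kappa\,r_x$. Rescale it to the unit circle and normalize $\Theta$ by a similarity. As $\kappa\to0$, every limit of the resulting maps is univalent in $\C\setminus\{0\}$ and preserves the orientation of the circle, so it is affine. Thus for small $\kappa=\kappa(\theta)$ we can interpolate between $\Theta$ and a similarity inside each $C_x$, and obtain a $(1+\theta)$-quasiconformal map of $\C$. The H\"older estimate for this map gives
\begin{equation}\label{eq:holder}
 \diam\Theta(C_x)\gtrsim r_x^{1+\theta},
\end{equation}
where from now on constants depend on $\theta$.

The formula $\Theta_x(f_-^x(\zeta))=\widetilde f_-(x+\kappa\tau\zeta)$, together with its counterpart for $f_+^x$, defines a univalent function $\Theta_x$ on $B(0,1/(2\kappa))$. Here we use that $b=0$ on $[x-\tau,x+\tau]$. For small $\kappa$, the disk $B(0,1/(4\kappa))$ contains $f_-^x([-1,1])$, and its image under $\Theta_x$ contains $\Theta(C_x)$. By Koebe's theorem and \eqref{eq:holder}, $|\Theta_x'|\gtrsim r^{1+\theta}$ on this disk. Finally,
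\[
 \kappa\tau\tau'\,|\widetilde f_-'(x+\kappa\tau x')|
 =|\Theta_x'(f_-^x(x'))|\cdot\tau'|(f_-^x)'(x')|\gtrsim r^{1+\theta}r' .\qedhere
\]
\end{proof}

Repeated insertion of one block keeps $h'$ between two positive constants, but the Hilbert transform of $h'$ may grow with the number of steps. We cancel this growth by occasionally inserting a second kind of block.

\begin{proof}[Proof of Proposition~\ref{prop:model}]
Put $\theta_1=\theta/4$, and take $\kappa$ and $c$ from Lemma~\ref{lem:insert} for $\theta_1$. By Lemma~\ref{lem:base}, fix a \emph{basic block} with $n\ge2$ sites whose size $r$ satisfies $c\,r^{1+\theta_1}\ge n^{-1/2-2\theta_1}$. For any block $b$ let
\[
 \widehat b(z)=\frac i\pi\int\frac{b(t)}{z-t}\,dt\qquad(z\in\Hup).
\]
This function is smooth up to $\R$, where its real part is $b$.

Fix a nonzero $\varphi\in C_c^\infty((1/2,1))$ with $0\le\varphi\le1/2$. For $A\ge2$ define two \emph{correcting blocks}
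\[
 b_\pm(t)=A\varphi(\pm At)-\varphi(\pm t),
\]
with the single site $0$ and radius $A^{-3}$. Then
\[
 \widehat b_\pm(0)=\mp iY,\qquad Y=\frac{A-1}\pi\int\varphi(t)\frac{dt}t .
\]
We have $|\widehat b_\pm|+|\widehat b_\pm'|\lesssim A^2$. Since $\int b_\pm=0$ and $\|b_\pm\|_1\le1$, we also have $|\widehat b_\pm(z)|\lesssim|z|^{-2}$ and $|\widehat b_\pm'(z)|\lesssim|z|^{-3}$ for $|z|\ge2$, uniformly in $A$.

Let $m$ be a large integer. Start with $X_0=\{0\}$ and $\sigma_0=1$. At step $j\ge0$, attach a block $b_{j,x}$ to each $x\in X_j$. It is a correcting block, with a sign to be chosen, if $m+1$ divides $j$, and it is the basic block otherwise. If $\tau_j$ is the radius of these blocks, put
\[
 \sigma_{j+1}=\kappa\tau_j\sigma_j,\qquad
 X_{j+1}=\{x+\sigma_jx':x\in X_j,\ x'\text{ a site of }b_{j,x}\},
\]
\[
 B_j(z)=\sum_{x\in X_j}\widehat b_{j,x}\Bigl(\frac{z-x}{\sigma_j}\Bigr),\qquad
 q_j=1+\sum_{l<j}B_l .
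\]
The set $X_j$ is $4\sigma_j$-separated. Therefore
\begin{equation}\label{eq:Bj}
 |B_j(z)|\lesssim\frac{M_j\sigma_j}{\sigma_j+\dist(z,X_j)},\qquad
 |B_j'(z)|\lesssim\frac{M_j\sigma_j}{(\sigma_j+\dist(z,X_j))^2},
\end{equation}
where $M_j=1$ at basic steps and $M_j=A^2$ at correcting steps. The constants depend on the basic block, but not on $A$, $m$ or the signs. As $M_l\sigma_{l+1}\le\sigma_l$, it follows that
\begin{equation}\label{eq:qj}
 |q_j'|\lesssim\sum_{l<j}\sigma_{l+1}^{-1}\lesssim\sigma_j^{-1}.
\end{equation}
Suppose $x^*\in X_{j+1}$ is produced by $x\in X_j$. Then $q_{j+1}(x^*)-q_j(x)$ is within $C_1$ of $0$ at a basic step, and within $C_1$ of $\mp iY$ if $b_{j,x}=b_\pm$. Here $C_1\ge1$ is independent of $A$, $m$ and the signs.

Choose $A$ so that $Y=C_1(m+1)$. At a correcting step, take $b_+$ if $\Im q_j(x)\ge0$ and $b_-$ otherwise. The errors in $m+1$ consecutive steps add up to at most $Y$. By induction, $|\Im q_j(x)|\le2Y$ for $x\in X_j$ whenever $m+1$ divides $j$. Since $\Re q_j=1$ on $X_j$, we conclude that
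\begin{equation}\label{eq:sites}
 |q_j(x)|\le1+4Y\qquad(j\ge0,\ x\in X_j).
\end{equation}
Because $A\lesssim m$, we can now fix $m$ so large that $cA^{-3(1+\theta_1)}\ge n^{-m\theta_1}$. From here on constants may depend on $m$.

For a large integer $p$ let $j_*=p(m+1)$, and put
\[
 q=q_{j_*},\qquad X=X_{j_*},\qquad\sigma=\sigma_{j_*},\qquad N=n^{mp}.
\]
Then $X$ has $N$ points and $\log(1/\sigma)\lesssim\log N$. Fix $z\in\Hup$ and let $s=\sigma+\dist(z,X)$. For $j\le j_*$ the Hausdorff distance between $X_j$ and $X$ is at most $2\sigma_j$, so $\sigma_j+\dist(z,X_j)\asymp\sigma_j+s$. Thus \eqref{eq:Bj} gives $|q'(z)|\lesssim1/s$. If $j$ is the least index with $\sigma_j\le s$, then \eqref{eq:Bj} also gives $|q(z)-q_j(z)|\lesssim1$. Moreover, either $j=0$ or $\dist(z,X_j)\lesssim\sigma_j$, so $|q_j(z)|\lesssim1$ by \eqref{eq:qj} and \eqref{eq:sites}. Hence $q$ is bounded independently of $p$.

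The rescaled blocks have disjoint supports, so $\Re q$ has a positive lower bound independent of $p$. Consequently $g=(q-1)/(q+1)$ belongs to a fixed $\cB_{k_0}$. Since $\Re q-1$ is bounded on $\R$, is supported in $[-1,1]$ and has mean zero, $q(z)-1=O(|z|^{-2})$. This proves \eqref{eq:model1}.

Finally, $\Re q-1$ is a block with set of sites $X$ and radius $\sigma/\kappa$. Apply Lemma~\ref{lem:insert} repeatedly, from the innermost step outwards, and use \eqref{eq:acf} for the correcting blocks. The size is at least
\[
 \bigl(n^{-m(1/2+2\theta_1)}\,n^{-m\theta_1}\bigr)^p=N^{-1/2-3\theta_1}.
\]
Koebe's theorem now gives \eqref{eq:model2} for large $p$.
\end{proof}

\begin{remark}
Building a bi-Lipschitz welding from modifications on nested intervals goes back to the examples of Semmes~\cite{Semmes} and Bishop~\cite{Bishop}. The additional properties needed here are the exponent close to $1/2$ and the bound on the Hilbert transform.
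\end{remark}

\section{Superposition of model weldings}\label{sec:super}

We now place a copy of the model in the middle of each interval of a nested family. Each copy must be switched off near the smaller intervals of the family, and this must happen slowly enough for Proposition~\ref{prop:local} to apply.

The constants are chosen in the following order. Fix $\theta\in(0,1)$, take $k_0$ and $C_0$ from Proposition~\ref{prop:model}, and put
\[
 k=(1+k_0)/2 .
\]
Let $\delta_0$ be so small that Proposition~\ref{prop:local} holds, and that Lemma~\ref{lem:compact} holds with $\delta_0$ in place of $\delta$ for $\eta=\theta/C_0$. Put $\delta=\min(\delta_0,k-k_0)/10$. Choose $\lambda_0$ with $(\lambda_0\delta)^{-\delta}\le\delta$, and define
\[
 \Psi(w)=(1+\lambda_0w)^{-\delta}e^{-w}\qquad(\Re w\ge0).
\]
Then $\Psi(0)=1$ and
\begin{equation}\label{eq:Psi}
 |\Psi(w)|\le e^{-\Re w},\qquad
 |\Psi(w)|\le\delta e^{-\Re w}\ \text{ if }|w|\ge\delta,\qquad
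 |\Im\Psi(w)|\le3\delta .
\end{equation}
The last bound holds because $|\arg\Psi(w)|\le3\delta$ when $|w|\le\delta$. Next let $0<\eps\le\delta_0/4$ satisfy $4eC_0\eps^2\le\delta$. One more smallness condition on $\eps$, depending only on $\Psi$, appears in the proof of Lemma~\ref{lem:long}. Put
\[
 \lambda=9/(\eps\delta_0)^2,\qquad\gamma=\delta\delta_0/(2C_0).
\]
The integer $N$, with its $g$, $\sigma$ and $X$, is chosen last.

For a compact interval $I$ define
\[
 g_I(z)=g\Bigl(\frac{z-x_I}{\eps^2|I|}\Bigr),\qquad
 \varphi_I(z)=\frac{i\eps|I|}{z-x_I+i\eps|I|},\qquad
 D_I=B(x_I,\eps|I|),
\]
\[
 X_I=x_I+\eps^2|I|X,\qquad\sigma_I=\eps^2|I|\sigma,\qquad
 s_I(x)=\sigma_I+\dist(x,X_I).
\]
The \emph{pieces} of $I$ are the maximal dyadic subintervals $J$ of $I$ with $|J|\le\gamma\min_Js_I$. They partition $I$, and
\begin{equation}\label{eq:pieces}
 \gamma s_I(x)/3\le|J|\le\gamma s_I(x)\qquad(x\in J).
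\end{equation}
Their number $M$ and their relative positions do not depend on $I$. No piece contains two points of $X_I$, so $M\ge N$.

A finite family $\cI$ of compact intervals is \emph{admissible} if, for any two members, either the interiors are disjoint or one lies in a piece of the other. Fix a continuous $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $I\in\cI$ set
\begin{equation}\label{eq:S}
 S_I=\lambda\sum_{L\subsetneq I}\varphi_L
 +\sum_{L\perp I}\chi\Bigl(\frac{|L|}{|I|}\Bigr)\bigl(\varphi_L-i\Im\varphi_L(x_I)\bigr),
\end{equation}
where $L$ runs over $\cI$, and $L\perp I$ means that the interiors are disjoint. The function associated with $\cI$ is
\begin{equation}\label{eq:omega}
 \omega=\sum_{I\in\cI}g_I\,\Psi(S_I).
\end{equation}

\begin{lemma}\label{lem:super}
For every admissible family, $\omega\in\cB_k$. Let $I\in\cI$, and let $V\subset I$ be a finite set that contains the endpoints of all pieces of $I$ and avoids the interior of every $L\in\cI$ with $L\subsetneq I$. Put $\rho=\dist(\cdot,V)$. Then
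\begin{equation}\label{eq:mainterm}
 |\omega-g_I\Psi(S_I)|\le4\delta\quad\text{for}\quad
 |z-x_I|\le2|I|/\delta_0,\quad y>\delta_0\rho(x).
\end{equation}
Moreover, the hypothesis of Proposition~\ref{prop:local} holds for $V$ and each piece of $I$.
\end{lemma}
\begin{proof}
In $\Hup$ we have $0<\Re\varphi_L\le1$, and $\Re\varphi_L\ge1/2$ on $D_L$. Off $D_L$, \eqref{eq:model1} gives $|g_L|\le4C_0\eps^2\Re\varphi_L$. Fix $z\in\Hup$, list $\cI$ as $L_1,L_2,\dots$ by nondecreasing length, and put $t_j=\sum_{l<j}\Re\varphi_{L_l}(z)$. Then $\Re S_{L_j}(z)\ge t_j$. Hence the moduli of the terms of \eqref{eq:omega} whose disks do not contain $z$ add up to at most
\[
 4C_0\eps^2\sum_j(t_{j+1}-t_j)e^{-t_j}\le4eC_0\eps^2\le\delta .
\]
The intervals $L$ with $z\in D_L$ form a chain $L^0\subsetneq L^1\subsetneq\cdots$, and $\Re S_{L^p}(z)\ge p/2$. By \eqref{eq:Psi},
\[
 |\omega(z)|\le\delta+k_0+\delta\sum_{p\ge1}e^{-p/2}\le k .
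\]

Now let $z$ be as in \eqref{eq:mainterm}. If $L\in\cI$ does not contain $I$, then $V$ avoids the interior of $L$. On $D_L$ we then have $y<\eps|L|\le\delta_0\rho(x)$, so $z\notin D_L$. If $L\supsetneq I$, then $\Re S_L(z)\ge\lambda\Re\varphi_I(z)\ge1$. Therefore the terms of the chain other than that of $I$ contribute at most $\delta\sum_{p\ge0}e^{-p/2}\le3\delta$. This proves \eqref{eq:mainterm}.

Let $J$ be a piece of $I$. For $|z-x_J|<|J|/\delta_0$, \eqref{eq:model1} and \eqref{eq:pieces} give $|g_I(z)-g_I(x_J)|\le2C_0\gamma/\delta_0=\delta$. Choose $\zeta$ with $|\zeta|=1$ and $\zeta g_I(x_J)\ge0$. If also $y>\delta_0\rho(x)$, then \eqref{eq:Psi} and \eqref{eq:mainterm} give $|\Im(\zeta\omega(z))|\le8\delta\le\delta_0$.
\end{proof}

When the family is sparse, each copy of the model keeps its effect on the curve.

\begin{lemma}\label{lem:long}
There are $c_1>0$ and $N_0$, depending only on $\theta$, such that the following holds for $N\ge N_0$. Let $\cI$ be admissible. Suppose that, for each piece $J$ of each $I\in\cI$, the members of $\cI$ contained in $J$ cover a set of measure at most $3N^{-\theta/2}|J|$. Then for all such $I$ and $J$,
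\begin{equation}\label{eq:long}
 d_\omega(J)\ge c_1N^{-1/2-2\theta}\,d_\omega(I).
\end{equation}
\end{lemma}
\begin{proof}
We may assume $3N^{-\theta/2}\le1/2$. Summing over generations, we get
\begin{equation}\label{eq:packing}
 \sum_{L\in\cI,\ L\subset I}|L|\le2|I|,\qquad
 \sum_{L\in\cI,\ L\subset J}|L|\le6N^{-\theta/2}|J| .
\end{equation}
Fix $I\in\cI$, $x_0\in X_I$, a height $y_0\in[\sigma_I,\eps^2|I|]$, and a point $z\in B(x_0+iy_0,y_0/2)$. We show that $S_I(z)$ is small.

If $L\perp I$ and $|L|\le2|I|$, then $|x_L-x_I|\ge|I|/2$ while $|z-x_I|\le|I|/4$. Hence
\[
 |\varphi_L(z)-i\Im\varphi_L(x_I)|\lesssim\frac{\eps|L||I|}{|x_L-x_I|^2}.
\]
By \eqref{eq:packing}, applied to the maximal ones, the intervals of this kind with $|x_L-x_I|\le t$ have total length $O(t)$. Thus the second sum in \eqref{eq:S} is $O(\eps)$, with an absolute constant.

If $L$ lies in a piece $J$ of $I$, then $|\varphi_L(z)|\lesssim|L|/(\sigma_I+|x_L-x_0|)$. By \eqref{eq:pieces}, the function $\sigma_I+|t-x_0|$ varies by a factor at most $2$ on $J$. Thus the first term in \eqref{eq:S} is at most a constant times
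\[
 \lambda N^{-\theta/2}\int_I\frac{dt}{\sigma_I+|t-x_0|}
 \lesssim\lambda N^{-\theta/2}\log(\eps^{-2}N^{C_0}).
\]
If $\eps$ was chosen small enough in terms of $\Psi$, and $N_0$ is large, it follows that $|\Psi(S_I(z))-1|\le\delta$.

Apply Lemma~\ref{lem:super} with $V$ the set of endpoints of the pieces of $I$. At $z$ we have $\rho(x)\le\gamma s_I(x)\le3\gamma y$, so \eqref{eq:mainterm} applies, and $|\omega-g_I|\le5\delta\le\delta_0$ on $B(x_0+iy_0,y_0/2)$. By Lemma~\ref{lem:compact}(a),
\[
 |\cN_\omega(x_0-iy_0)-\cN_{g_I}(x_0-iy_0)|\le\frac{\theta}{C_0y_0}.
\]
The integral of the right side over $\sigma_I\le y_0\le\eps^2|I|$ is at most $\theta\log N$. Together with \eqref{eq:koebe} and \eqref{eq:model2}, this gives
\[
 \frac{d_\omega([x_0,x_0+\sigma_I])}{d_\omega([x_0,x_0+\eps^2|I|])}\gtrsim N^{-1/2-2\theta}.
\]
By quasisymmetry the denominator is comparable to $d_\omega(I)$. Given a piece $J$, use \eqref{eq:pieces} to choose $x_0\in X_I$ with $\sigma_I+|x_0-x_J|\le3|J|/\gamma$. Then the numerator is at most a constant times $d_\omega(J)$. These constants depend only on $k$, $\eps$ and $\gamma$, which proves \eqref{eq:long}.
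\end{proof}

\section{The bi-Lipschitz correspondence}\label{sec:proof}

Let $\Gamma$ be a Bishop--Jones curve of Assouad dimension at most $\alpha$. Put $D=(\alpha+2)/2$ and fix $\theta>0$, depending only on $\alpha$, with
\begin{equation}\label{eq:theta}
 \tfrac12+3\theta<\tfrac1D .
\end{equation}
We use the constants of Section~\ref{sec:super} for this $\theta$. In particular, $k$ depends only on $\alpha$. Write $f=f_-$ and $\Delta([a,b])=|f(b)-f(a)|$. We first break $\Gamma$ into chord-arc polygons.

\begin{lemma}\label{lem:tree}
The following holds with constants depending only on $\Gamma$ and $D$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $M\ge2$, every interval $Q$ can be partitioned into $M$ dyadic subintervals $R$ with
\begin{equation}\label{eq:parts}
 M^{-1}\Delta(Q)\lesssim\Delta(R)\lesssim M^{-1/D}\Delta(Q).
\end{equation}
\item For every integer $\ell\ge1$, every dyadic interval $R$ has a finite partition into dyadic intervals $P$, called \emph{sides}, with the following properties. Call a side \emph{active} if $|P|>2^{-\ell}$ and \emph{passive} otherwise. Then
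\begin{equation}\label{eq:sides}
 \sum_{P\ \mathrm{passive}}\Delta(P)\gtrsim\Delta(R),\qquad
 \sum_{P\subset U}\Delta(P)\lesssim\Delta(U)
\end{equation}
for every interval $U$ that is a union of sides.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Starting from $Q$, bisect $M-1$ times an interval with the largest value of $\Delta$. By quasisymmetry, the resulting values $\Delta(R)$ are all comparable to one number $r$, and the images of the midpoints are $cr$-separated. Hence $M\lesssim(\Delta(Q)/r)^D$. The triangle inequality gives $\Delta(Q)\lesssim Mr$.

(b) For an interval $P$ put $u(P)=\log|f'(x_P-i|P|)|$. As in \eqref{eq:koebe}, $\Delta(P)\asymp|P|e^{u(P)}$. By (B2), $u(P)$ is within a constant of the mean over $P$ of a fixed $\BMO$ function. So for a large constant $\Lambda$, the maximal dyadic intervals $P\subset R$ with $|u(P)-u(R)|>\Lambda$ have total length at most $|R|/2$. Take those of length greater than $2^{-\ell}$ as the active sides, and divide the rest of $R$ into dyadic intervals of length $\min(2^{-\ell},|R|)$.

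A dyadic interval $P$ that is a union of sides is not strictly contained in any of the maximal intervals. Hence $|u(P)-u(R)|\lesssim1$ and $\Delta(P)\asymp|P|\Delta(R)/|R|$. This gives the first estimate in \eqref{eq:sides}. The second follows because $U$ contains such a dyadic interval of length at least $|U|/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to find $\omega\in\cB_k$ and a bi-Lipschitz homeomorphism of $\C$ taking $\Gamma$ onto $\Gamma_\omega$. Let $N\ge N_0$ be one of the integers in Proposition~\ref{prop:model}. It will be fixed below in terms of $\Gamma$ and $\alpha$. Let $M\ge N$ be the corresponding number of pieces.

\smallskip
\emph{A finite tree.} Fix $\ell\ge1$. The first \emph{node} is $Q_0=[-2^\ell,2^\ell]$. Divide each node $Q$ into $M$ \emph{parts} $R$ by Lemma~\ref{lem:tree}(a), and each part into sides by Lemma~\ref{lem:tree}(b). We also call these the sides of $Q$. The active sides are the next nodes. The process terminates, since nodes are longer than $2^{-\ell}$. The endpoints of all sides of all nodes are the \emph{vertices}. They include all multiples of $2^{-\ell}$ in $Q_0$.

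A \emph{configuration} $\xi$ assigns a number $\xi_P>0$ to each side, so that the numbers belonging to any one part add up to $1$. It determines intervals as follows. Put $I(Q_0)=[0,1]$. If $I(Q)$ is defined and $R$ is the $j$th part of $Q$ from the left, let $I(R)$ be the $j$th piece of $I(Q)$. Divide $I(R)$, in order, into intervals $I(P)$ of length $\xi_P|I(R)|$. This defines an increasing map $\psi$ from the vertices into $\R$.

The intervals $I(Q)$, where $Q$ runs over the nodes, form an admissible family. Its inclusion relations do not depend on $\xi$, so the function $\omega\in\cB_k$ in \eqref{eq:omega} depends continuously on $\xi$. For vertices $a<b$ write
\[
 d([a,b])=d_\omega([\psi(a),\psi(b)]).
\]
For a node $Q$, let $V$ consist of the endpoints of the intervals $I(P)$, where $P$ is a side of $Q$. By Lemma~\ref{lem:super}, \eqref{eq:chordarc} and \eqref{eq:Ainfty} hold with this $V$ on every piece $I(R)$ of $I(Q)$.

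\smallskip
\emph{The fixed point.} Let $R$ be a part of a node $Q$. With all sums taken over the sides of $R$, put
\[
 \pi_P=\frac{d(P)}{\sum d(P')},\qquad
 T_R=\frac{\Delta(Q)}{d(Q)}\sum d(P'),\qquad
 T_R^*=\max\Bigl(T_R,\ N^\theta\sum\Delta(P')\Bigr).
\]
The $\pi_P$ are the actual proportions of the sides. The desired proportions are
\[
 p_P=\begin{cases}
 \Delta(P)/T_R^*,&P\text{ active},\\
 t_R\,\Delta(P)/T_R^*,&P\text{ passive},
 \end{cases}
\]
where $t_R\ge1$ is determined by $\sum p_P=1$. Both $\pi$ and $p$ are continuous in $\xi$. We claim that $\pi=p$ for some configuration.

By \eqref{eq:chordarc} and quasisymmetry,
\begin{equation}\label{eq:Tupper}
 T_R\le4\Delta(Q)\,d(R)/d(Q)\le C(k)\Delta(Q).
\end{equation}
So each $p_P$ has a positive lower bound independent of $\xi$. On the other hand, $\pi_P\le d(P)/d(R)$ tends to $0$ uniformly as $\xi_P\to0$, again by quasisymmetry. Choose $\beta>0$ so small that the compact convex set
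\[
 \mathcal K=\{\text{configurations }\xi:\xi_P\ge\beta\text{ for all }P\}
\]
is nonempty, and that $\xi_P=\beta$ implies $\pi_P<p_P$. Let $v=p-\pi$. By Brouwer's theorem, the map sending $\xi\in\mathcal K$ to the point of $\mathcal K$ nearest to $\xi+v(\xi)$ has a fixed point. There $\langle v,\xi'-\xi\rangle\le0$ for all $\xi'\in\mathcal K$.

Fix a part $R$. If a side $P$ of $R$ has $\xi_P>\beta$, this inequality shows that $v_P$ is the largest of the numbers $v_{P'}$ belonging to $R$. These numbers add up to zero, so $v_P\ge0$. If $\xi_P=\beta$, then $v_P>0$. Thus all the numbers are nonnegative, and hence all vanish. This proves the claim, and we fix such a configuration.

\smallskip
\emph{Matching the sides.} In each part, the proportions $\pi_P=p_P$ of the active sides add up to at most $N^{-\theta}$. By \eqref{eq:Ainfty}, the hypothesis of Lemma~\ref{lem:long} holds. Therefore
\[
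 T_R\ge\Delta(Q)\,d(R)/d(Q)\ge c_1N^{-1/2-2\theta}\Delta(Q),
\]
whereas Lemma~\ref{lem:tree} and $M\ge N$ give
\[
 N^\theta\sum\Delta(P')\lesssim N^\theta\Delta(R)\lesssim N^{\theta-1/D}\Delta(Q).
\]
These constants are independent of $N$ and $\ell$. By \eqref{eq:theta} we can fix $N$, independently of $\ell$, so that $T_R^*=T_R$ for every part. From now on constants may depend on $\Gamma$, $\alpha$, $N$ and $M$, but not on $\ell$.

The equation $\pi=p$ now says that $d(P)/d(Q)$ equals $\Delta(P)/\Delta(Q)$ for active sides and $t_R\Delta(P)/\Delta(Q)$ for passive ones. By \eqref{eq:Tupper}, \eqref{eq:sides} and \eqref{eq:parts}, $1\le t_R\lesssim\Delta(Q)/\Delta(R)\lesssim1$. Multiply $d$ by a constant so that $d(Q_0)=\Delta(Q_0)$. By induction,
\begin{equation}\label{eq:match}
 d(Q)=\Delta(Q)\ \text{ for every node},\qquad
 d(P)\asymp\Delta(P)\ \text{ for every side}.
\end{equation}
The exact equality on nodes prevents errors from accumulating along the tree.

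\smallskip
\emph{Matching all distances.} We show that
\begin{equation}\label{eq:bilip}
 d(U)\asymp\Delta(U)
\end{equation}
for every interval $U$ whose endpoints are vertices. Both $d$ and $\Delta$ are subadditive, and both are increasing under inclusion up to a constant factor. So \eqref{eq:bilip} passes to unions of boundedly many adjacent intervals.

If $U$ is a union of sides of one part, then \eqref{eq:bilip} follows from \eqref{eq:chordarc}, \eqref{eq:sides} and \eqref{eq:match}. Since a node has $M$ parts, it also holds if $U$ is a union of sides of one node.

Suppose next that $U$ lies in a node and shares an endpoint $a$ with it. The smallest node $Q$ containing $U$ also has $a$ as an endpoint. If $U$ is not a union of sides of $Q$, its other endpoint is interior to an active side $P$ of $Q$, and $a\notin P$ by minimality. As $P$ is a dyadic subinterval of $Q$, we have $\dist(a,P)\ge|P|$. The intervals $U'=\overline{U\setminus P}$ and $U''=U\cup P$ are unions of sides of $Q$, and $|U''|\le2|U'|$. Hence
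\[
 d(U')\asymp\Delta(U')\asymp\Delta(U'')\asymp d(U''),
\]
and \eqref{eq:bilip} follows from $U'\subset U\subset U''$.

For a general $U$, let $Q$ be the smallest node containing it. Then $U$ consists of a union of sides of $Q$, possibly empty, and at most two intervals of the kind just considered. This proves \eqref{eq:bilip}.

\smallskip
\emph{Passage to the limit.} Denote the objects constructed above by $\omega_\ell$ and $\psi_\ell$. After a real affine change of variable, $\psi_\ell(0)=0$ and $\psi_\ell(1)=1$. Since $G_{\omega_\ell}$ fixes $0$ and $1$, \eqref{eq:bilip} becomes
\[
 |G_{\omega_\ell}(\psi_\ell(a))-G_{\omega_\ell}(\psi_\ell(b))|\asymp|f(a)-f(b)|
\]
for all vertices $a$ and $b$, uniformly in $\ell$. Every dyadic rational $a$ is a vertex for large $\ell$, and the estimate shows that $\psi_\ell(a)$ stays bounded. Along a subsequence, $\omega_\ell\to\omega\in\cB_k$ and $\psi_\ell\to\psi$ on the dyadic rationals. Then $G_\omega\circ\psi\circ f^{-1}$ extends to an order-preserving bi-Lipschitz embedding of $\Gamma$ into $\Gamma_\omega$. It is proper, and hence onto.

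In particular $\psi$ extends to a quasisymmetric homeomorphism of $\R$. So $G_\omega\circ\psi\circ f^{-1}$ is the restriction to $\Gamma$ of a quasiconformal map of $\C$. By a theorem of Tukia and V\"ais\"al\"a~\cite{TV}, if a quasiconformal map of the plane is bi-Lipschitz on a closed set, then its restriction to that set extends to a bi-Lipschitz homeomorphism of the plane. We obtain $\Phi$ with $\Phi(\Gamma)=\Gamma_\omega$. The welding of this curve is $h_\omega\in\HQS(\R)$, and its harmonic extension $F$ satisfies $|F_{\bar z}/F_z|=|\omega|\le k$. Since $k$ depends only on $\alpha$, the theorem is proved.
\end{proof}

\begin{remark}
Several of the tools are classical. The use of the Schwarzian derivative on sawtooth regions in Section~\ref{sec:local} follows Astala--Zinsmeister~\cite{AZ} and Bishop--Jones~\cite{BJ}. The factor $e^{-S_I}$ in \eqref{eq:omega}, with the intervals ordered by size, is adapted from Jones's bounded solution of the $\bar\partial$-equation~\cite{Jones}. Comparing quasicircles through the diameters of arcs in a tree is the approach of Rohde~\cite{Rohde} and Herron--Meyer~\cite{HM}, whose snowflake models carry no requirement on the welding.
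\end{remark}

\section{Further questions}\label{sec:questions}

Theorem~\ref{thm:main} determines the bi-Lipschitz classes that contain a curve welded by $\HQS(\R)$. It does not decide which curves within a given class have this property. Is there a geometric criterion for this, at least among chord-arc curves? Furthermore, the curves $\Gamma_\omega$ with $\omega\in\cB_k$ are uniformly porous, so a bound on the dilatation implies a bound on the Assouad dimension, and Theorem~\ref{thm:main} gives a converse. What is the best value of $k(\alpha)$?

\end{document}
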